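\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm,hyperref}
\usepackage[letterpaper, margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Io}{\mathcal{I}}
\newcommand{\Jo}{\mathcal{J}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Uo}{\mathcal{U}}
\newcommand{\oc}{\mathrm{o}}
\newcommand{\so}{\sigma\mathrm{o}}
\newcommand{\ru}{\mathrm{ru}}
\newcommand{\uo}{\mathrm{uo}}
\newcommand{\uso}{\mathrm{u}\sigma\mathrm{o}}
\DeclareMathOperator{\lw}{lw}
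\DeclareMathOperator{\wt}{w}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Local bases for order and $\sigma$-order convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A19; Secondary 46A40, 54A25, 06E05}
\keywords{Convergence structures, vector lattices, order convergence, $\pi$-weight}

\begin{abstract}
We determine the least size of a local basis for order convergence and for unbounded order convergence on any Archimedean vector lattice. This extends to all cardinals the characterisation of strong first countability due to Bilokopytov, Bohdanskyi and van der Walt. For $\sigma$-order convergence we characterise strong first countability with no completeness assumption, show that a previously stated criterion is not sufficient, and describe the lattices in question by $\sigma$-ideals of compact sets. We also answer a question on sequential completeness.
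\end{abstract}

\maketitle

\section{Introduction}

Order convergence on an infinite dimensional Archimedean vector lattice $X$ does not come from a topology \cite{DEM}, and is best treated as a convergence structure, see \cite{BB,BCTW,OTW}. In this setting a local basis takes the place of a base of neighbourhoods, and a convergence with a countable local basis is called strongly first countable. Bilokopytov, Bohdanskyi and van der Walt \cite[Theorems 4.30 and 4.40]{BBW} proved that unbounded order convergence has this property exactly when $X$ has a countable $\pi$-base, and that order convergence has it exactly when, in addition, $X_+$ has a countable cofinal subset. These two conditions also appear in recent work on the descriptive complexity of order convergence \cite{ARTT}.

Our main result, Theorem \ref{main}, gives the exact size of a smallest local basis on every $X$. Write $\lw$ for this cardinal, $\wt$ for the least size of a basis which serves at all points at once, $\pi(X)$ for the least size of a $\pi$-base, and $\cf(X)$ for the cofinality of $X_+$, all taken to be infinite. Then
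\[
\lw(\uo)=\pi(X)\qquad\text{and}\qquad \lw(\oc)=\wt(\oc)=\pi(X)\cdot\cf(X).
\]
The theorems quoted above are the cases $\lw(\uo)=\aleph_0$ and $\lw(\oc)=\aleph_0$. Their proofs pass through $\sigma$-order convergence, and Examples \ref{ex:big} and \ref{ex:small} show that the link between the two convergences breaks at uncountable cardinals. We use a maximal ideal in the algebra of bands instead.

For $\sigma$-order convergence, a condition $(\star)$ is introduced in \cite{BBW} and shown to characterise strong first countability among almost $\sigma$-order complete lattices \cite[Corollary 4.19]{BBW}. For general lattices a weaker criterion is stated in \cite[Theorem 4.13]{BBW}. We show that this weaker criterion is not sufficient (Example \ref{ex:counter}), and that $(\star)$ is the correct one for every $X$ (Theorem \ref{sigma}). For $C(K)$ it means that the nowhere dense zero sets of $K$ are recognised by a $\sigma$-ideal of compact sets in a metrizable quotient of $K$. Every $\sigma$-ideal of nowhere dense compact sets arises in this way (Theorem \ref{real}).

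Section \ref{sec:gen} fixes notation and reduces local bases to families of order intervals. The main theorem is proved in Section \ref{sec:order}. Section \ref{sec:sigma} deals with $\sigma$-order convergence and its unbounded modification; the unbounded modification of relative uniform convergence is not treated in this paper. In Section \ref{sec:seq} we give a negative answer to \cite[Question 5.9]{BBW}, which asks whether sequential completeness implies completeness in weakly first countable spaces. Results of \cite{BBW} are numbered as in its revised version.

\section{Generalities}\label{sec:gen}

\subsection{Convergences and their local bases}

Unless stated otherwise, $X$ is a nonzero Archimedean vector lattice and $\kappa$ is an infinite cardinal. We work with filters. A linear convergence structure $\eta$ is determined by its \term{null filters}, that is, those which converge to $0$. A filter which contains a null filter is null.

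A family $\Ho$ of subsets of $X$ is a \term{local basis} for $\eta$ if every null filter contains a null filter with a base in $\Ho$. It is a \term{basis} if, for every $x$, each filter converging to $x$ contains a filter which converges to $x$ and has a base in $\Ho$. The \term{local weight} $\lw(\eta)$ is the least infinite $\kappa$ for which there is a local basis with at most $\kappa$ members. The \term{weight} $\wt(\eta)$ is defined in the same way from bases, so $\lw(\eta)\le\wt(\eta)$. We call $\eta$ \term{strongly first countable} if $\lw(\eta)=\aleph_0$, \term{second countable} if $\wt(\eta)=\aleph_0$, and \term{first countable} if every null filter contains a null filter with a countable base.

A filter $\Fo$ is null for \term{order convergence} $\oc$ if there is a nonempty $D\subseteq X_+$ with $\bigwedge D=0$ such that $[-d,d]\in\Fo$ for all $d\in D$. Requiring $D$ to be countable gives \term{$\sigma$-order convergence} $\so$. Requiring $D$ to have the form $\{\frac1n u: n\in\N\}$ gives \term{relative uniform convergence} $\ru$. In each case we may take $D$ to be directed downwards. For $u,d\in X_+$ put
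\[
N(u,d)=\{x\in X: |x|\wedge u\le d\}.
\]
A filter $\Fo$ is null for \term{unbounded order convergence} $\uo$ if for every $u\in X_+$ there is $D\subseteq X_+$ with $\bigwedge D=0$ and $N(u,d)\in\Fo$ for all $d\in D$. Requiring these sets $D$ to be countable gives $\uso$.

\subsection{Vector lattices}

Our references for vector lattices are \cite{AB,LZ}. We write $A^d$ for the disjoint complement of $A$, $I_u$ for the ideal generated by $u$, and $\Bo_X$ for the complete Boolean algebra of bands of $X$. A \term{$\pi$-base} of a vector lattice or a Boolean algebra is a set of elements $>0$ such that every element $>0$ dominates one of them. We denote by $\pi(\cdot)$ the least infinite $\kappa$ for which there is a $\pi$-base of size at most $\kappa$, and by $\cf(X)$ the least infinite $\kappa$ for which $X_+$ has a cofinal subset of size at most $\kappa$.

For $u,e\in X_+$, $x\in X$ and $n\in\N$ we have
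\begin{equation}\label{ineq}
(u-ne)^+\wedge e\le \tfrac1n u\qquad\text{and}\qquad |x|\wedge u\le n(|x|\wedge e)+(u-ne)^+.
\end{equation}
The first inequality holds because $e\le\frac1n u+(e-\frac1n u)^+$ and the last term is disjoint from $(u-ne)^+$. The second follows from $u\le ne+(u-ne)^+$.

The next two lemmas are variants of known facts, compare \cite[Lemma 2.2]{LC} and \cite[Theorem 1.34]{AB}.

\begin{lem}\label{test}
Let $E\subseteq X_+$ satisfy $E^d=\{0\}$, and for $e\in E$ let $D_e\subseteq X_+$ have infimum $0$. The filter generated by the sets $N(e,d)$, where $e\in E$ and $d\in D_e$, is $\uo$-null. It is $\uso$-null if $E$ and all the $D_e$ are countable.
\end{lem}

\begin{proof}
Fix $u\in X_+$. By \eqref{ineq}, $N(e,d)\subseteq N\bigl(u,nd+(u-ne)^+\bigr)$. It is therefore enough to show that the vectors $nd+(u-ne)^+$, with $e\in E$, $d\in D_e$ and $n\in\N$, have infimum $0$. Let $z\ge0$ be a lower bound. Taking the infimum over $d$ gives $z\le(u-ne)^+$, so $z\wedge e\le\frac1n u$ for all $n$ and $e$. Hence $z\in E^d=\{0\}$.
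\end{proof}

\begin{lem}\label{approx}
Let $Y$ be an additive subgroup of $X$ which contains a $\pi$-base, and let $x\in X$. If $A=\{y\in Y:y\le x\}$ is nonempty, then $\bigvee A=x$. If $B=\{y\in Y: y\ge x\}$ is nonempty, then $\bigwedge B=x$.
\end{lem}

\begin{proof}
Suppose that $A$ has an upper bound $z<x$, and choose $p\in Y$ with $0<p\le x-z$. Then $A+p\subseteq A$. So $y+np\le x$ for $y\in A$ and all $n$, contrary to the Archimedean property. For the second statement, replace $x$ by $-x$.
\end{proof}

\subsection{Local bases of order intervals}

The proof of the following result adapts the classical argument of Alexandroff and Urysohn that every base of a topological space contains a base of minimal size \cite[Theorem 1.1.15]{Eng}. Its point is that the endpoints of the intervals lie in $X$, and not just in the Dedekind completion $X^\delta$.

\begin{prop}\label{intervals}
Let $\eta$ be one of $\oc$, $\so$ and $\ru$. There is $C\subseteq X_+$ with $|C|\le\lw(\eta)$ such that $\{[-c,c]:c\in C\}$ is a local basis for $\eta$.
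\end{prop}

\begin{proof}
Let $\Ho$ be a local basis with $|\Ho|\le\lw(\eta)$. For each pair $H,H'\in\Ho$ select, if there is one, a vector $c\in X_+$ with $H\subseteq[-c,c]\subseteq H'$. Let $C$ consist of the finite infima of the selected vectors.

Let $\Fo$ be null. There are null filters $\Fo\supseteq\Fo_1\supseteq\Fo_2\supseteq\Fo_3$ such that $\Fo_1$ and $\Fo_3$ have bases in $\Ho$, while $\Fo_2$ has a base of intervals $[-d,d]$. Each $H'\in\Fo_3\cap\Ho$ contains an interval $[-d,d]\in\Fo_2$, which in turn contains some $H\in\Fo_1\cap\Ho$. So a vector $c$ was selected for the pair $H,H'$, and it satisfies $[-c,c]\in\Fo$ and $[-c,c]\subseteq H'$. Thus the intervals $[-c,c]\in\Fo$ with $c\in C$ form a base of a filter which contains $\Fo_3$, and is therefore null.
\end{proof}

Consider the following condition on $X$. For $\kappa=\aleph_0$ it is the condition $(\star)$ of \cite{BBW}.
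\[
\parbox[c]{11.5cm}{There is $C\subseteq X_+$ with $|C|\le\kappa$ such that, whenever $x_n\downarrow0$, some countable $D\subseteq C$ has infimum $0$ and consists of vectors each of which dominates some $x_n$.}\tag{$\star_\kappa$}
\]

\begin{cor}\label{first}
The following statements hold.
\begin{enumerate}[(i)]
\item $\lw(\ru)=\cf(X)$, and this cardinal is at most $\lw(\oc)$ and at most $\lw(\so)$.
\item $\lw(\uo)\le\lw(\oc)$.
\item $\lw(\so)\le\kappa$ if and only if $X$ satisfies $(\star_\kappa)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i): Let $\eta$ and $C$ be as in Proposition \ref{intervals}, and let $x\in X_+$. The filter generated by the intervals $[-\frac1n x,\frac1n x]$ is $\eta$-null, so $\frac1n x\le c$ for some $n$ and some $c\in C$. Hence the vectors $nc$ form a cofinal set, and $\cf(X)\le\lw(\eta)$. Conversely, if $V$ is cofinal in $X_+$, the intervals $[-\frac1n v,\frac1n v]$ with $v\in V$ form a local basis for $\ru$.

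(ii): Take $C$ as above for $\eta=\oc$. Since the vectors $nc$ are cofinal, $C^d=\{0\}$. Let $\Fo$ be $\uo$-null and $e\in C$. The image of $\Fo$ under $x\mapsto|x|\wedge e$ is $\oc$-null, so $D_e=\{c\in C:N(e,c)\in\Fo\}$ has infimum $0$. By Lemma \ref{test}, the finite intersections of the sets $N(e,c)$ with $e,c\in C$ form a local basis for $\uo$.

(iii): Suppose that $\lw(\so)\le\kappa$, and take $C$ as above for $\eta=\so$. Let $x_n\downarrow0$, and let $\Fo$ be generated by the intervals $[-x_n,x_n]$. There are $z_k\in X_+$ with $\bigwedge_k z_k=0$, and $c_k\in C$, such that $[-c_k,c_k]\in\Fo$ and $c_k\le z_k$. Then $D=\{c_k:k\in\N\}$ is as required. Conversely, every $\so$-null filter contains the intervals $[-x_n,x_n]$ for some $x_n\downarrow0$. So if $C$ witnesses $(\star_\kappa)$, the intervals $[-c,c]$, with $c$ a finite infimum of members of $C$, form a local basis.
\end{proof}

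\section{Order convergence and uo convergence}\label{sec:order}

\subsection{The case of Boolean algebras}

An ideal of a Boolean algebra, possibly improper, is \term{dense} if every $b>0$ dominates one of its nonzero members. The next lemma takes over the role played in \cite{BBW} by disjoint refinements (see \cite{BSV}, and \cite[Proposition 4.24]{BBW}, which is due to W.~Brian). The maximal ideal in its proof is an algebraic form of a standard device, the restriction of a map between compact spaces to a closed set on which it is irreducible.

\begin{lem}\label{boolean}
Let $P$ be a subset of a Boolean algebra $B$, with $|P|\le\kappa$. If $\bigvee(P\cap I)=1$ for every dense ideal $I$ of $B$, then $\pi(B)\le\kappa$.
\end{lem}

\begin{proof}
Let $J$ be the set of those $b\in B$ for which $[0,b]$ has a $\pi$-base of size at most $\kappa$. This is an ideal. By Zorn's Lemma there is an ideal $I\supseteq J$ which is maximal subject to $P\cap I\subseteq J$.

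We claim that $I$ is dense. Otherwise there is $b>0$ with $I\cap[0,b]=\{0\}$, so that $b$ is disjoint from every member of $I$. Let $0<a\le b$. Since $a\notin I$, maximality gives $p\in P\setminus J$ and $i\in I$ with $p\le i\vee a$. Then $p\wedge b\le a$. Moreover $p\wedge b>0$, for otherwise $p\le i$ and $p\in P\cap I\subseteq J$. Thus the nonzero elements $p\wedge b$ with $p\in P$ form a $\pi$-base of $[0,b]$. Hence $b\in J\subseteq I$, a contradiction.

It follows that $\bigvee(P\cap I)=1$, so every nonzero element of $B$ meets some $p\in P\cap J$. Choose for each such $p$ a $\pi$-base of $[0,p]$ of size at most $\kappa$. Their union is a $\pi$-base of $B$.
\end{proof}

\subsection{Passing to and from bands}

\begin{lem}\label{bands}
$\pi(X)=\pi(\Bo_X)$.
\end{lem}

\begin{proof}
The principal bands generated by the members of a $\pi$-base of $X$ form a $\pi$-base of $\Bo_X$. Conversely, let $\{B_i\}$ be a $\pi$-base of $\Bo_X$, and pick $0<u_i\in B_i$. We show that the nonzero vectors of the form $u_j\wedge\frac1n u_i$ are a $\pi$-base of $X$.

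Let $x>0$ and choose $i$ with $B_i\subseteq\{x\}^{dd}$, so that $x\wedge u_i>0$. For every $n$,
\[
x\wedge u_i\le\tfrac1n u_i+w_n,\qquad\text{where } w_n=(x-\tfrac1n u_i)^+\wedge u_i.
\]
Hence $w_n>0$ for some $n$. Choose $j$ with $B_j\subseteq\{w_n\}^{dd}$, and put $z=u_j\wedge\frac1n u_i$. Since $u_j\in\{u_i\}^{dd}$, we have $z>0$. Since $z\in\{w_n\}^{dd}$, it is disjoint from $(\frac1n u_i-x)^+$. As $z\le x+(\frac1n u_i-x)^+$, we conclude that $z\le x$.
\end{proof}

\begin{prop}\label{lower}
$\pi(\Bo_X)\le\lw(\uo)$.
\end{prop}

\begin{proof}
Let $\Ho$ be a local basis for $\uo$. To each $H\in\Ho$ assign the band
\[
p(H)=\{y\in X:\R y\subseteq H\}^d .
\]
We check that $P=\{p(H):H\in\Ho\}$ satisfies the hypothesis of Lemma \ref{boolean}.

Let $\Io$ be a dense ideal of $\Bo_X$. The sets $B^d$ with $B\in\Io$ form a base of a filter $\Fo$. Put $E=\bigcup_{B\in\Io}B_+$. Then $E^d=\{0\}$ by density, and $N(e,0)\in\Fo$ for every $e\in E$. By Lemma \ref{test}, $\Fo$ is $\uo$-null. Let $\Ho_0\subseteq\Fo\cap\Ho$ be a base of a $\uo$-null filter. Each $H\in\Ho_0$ contains $B^d$ for some $B\in\Io$, and then $p(H)\subseteq B^{dd}=B$. Hence $p(H)\in P\cap\Io$.

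It remains to show that the bands $p(H)$ with $H\in\Ho_0$ have supremum $X$. Let $v>0$. There are $d\in X_+$ and $H\in\Ho_0$ with $v\not\le d$ and $H\subseteq N(v,d)$. Put $u=(v-d)^+$, so that $0<u\le v$. If $\R y\subseteq H$, then for every $n$ we have $(n|y|)\wedge v\le d$, that is, $v-d\le(v-n|y|)^+$. By \eqref{ineq}, $u\wedge|y|\le\frac1n v$ for every $n$, so $u\perp y$. Therefore $u\in p(H)$. Thus no $v>0$ is disjoint from all the bands $p(H)$ with $H\in\Ho_0$, as required.
\end{proof}

\subsection{The main characterisation}

\begin{thm}\label{main}
For every nonzero Archimedean vector lattice $X$,
\[
\lw(\uo)=\pi(X)=\pi(\Bo_X)\qquad\text{and}\qquad\lw(\oc)=\wt(\oc)=\pi(X)\cdot\cf(X).
\]
\end{thm}

\begin{proof}
By Lemma \ref{bands}, Proposition \ref{lower} and Corollary \ref{first},
\[
\pi(X)=\pi(\Bo_X)\le\lw(\uo)\le\lw(\oc)\le\wt(\oc)\qquad\text{and}\qquad\cf(X)\le\lw(\oc).
\]
So two upper bounds remain to be proved.\medskip

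$\lw(\uo)\le\pi(X)$: Let $Y$ be an additive subgroup of $X$ which is closed under the lattice operations, contains a $\pi$-base, and has size at most $\pi(X)$. Then $(Y_+)^d=\{0\}$. Let $\Fo$ be $\uo$-null and $e\in Y_+$. Take $D\subseteq X_+$ with $\bigwedge D=0$ and $N(e,d)\in\Fo$ for all $d\in D$, and put
\[
D_e=\{c\in Y: c\ge d\wedge e\text{ for some }d\in D\}.
\]
Then $N(e,c)\in\Fo$ for $c\in D_e$. Since $d\wedge e\le e\in Y$, Lemma \ref{approx} gives $\bigwedge D_e=0$. By Lemma \ref{test}, the finite intersections of the sets $N(e,c)$ with $e,c\in Y_+$ form a local basis.\medskip

$\wt(\oc)\le\pi(X)\cdot\cf(X)$: Enlarge $Y$ so that it also contains a cofinal subset of $X_+$, keeping $|Y|\le\pi(X)\cdot\cf(X)$. Let $\Fo$ converge in order to $x$. There is $D\downarrow0$ with $[x-d,x+d]\in\Fo$ for all $d\in D$. Put
\[
A=\bigcup_{d\in D}\{a\in Y:a\le x-d\},\qquad B=\bigcup_{d\in D}\{b\in Y:b\ge x+d\}.
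\]
The set $A$ is directed upwards, $B$ is directed downwards, and $\bigvee A=x=\bigwedge B$ by Lemma \ref{approx}. The intervals $[a,b]$ with $a\in A$ and $b\in B$ belong to $\Fo$ and form a filter base. It converges to $x$, because $|z-x|\le b-a$ for $z\in[a,b]$ and $\bigwedge(B-A)=0$. Hence the intervals with endpoints in $Y$ form a basis.
\end{proof}

\begin{cor}
We always have $\lw(\oc)=\max\{\lw(\uo),\lw(\ru)\}$. Order convergence is strongly first countable if and only if it is second countable.
\end{cor}

\begin{ex}
If $K$ is an infinite compact Hausdorff space, the bands of $C(K)$ correspond to the regular open subsets of $K$. So on $C(K)$ the cardinal $\lw(\oc)$ is the $\pi$-weight of $K$. On $\R^\N$ we get $\lw(\uo)=\aleph_0$, while $\lw(\oc)$ is the dominating number $\mathfrak d$. The least size of a $\pi$-base of the Lebesgue measure algebra is the cofinality $\operatorname{cof}(\mathcal N)$ of the ideal of null sets \cite{CKP}. Hence $\operatorname{cof}(\mathcal N)$ is the local weight both of $\oc$ on $L_\infty[0,1]$ and of $\uo$ on $L_0[0,1]$.\qed
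\end{ex}

\section{\texorpdfstring{$\sigma$}{Sigma}-order convergence}\label{sec:sigma}

As in \cite{BBW}, we call $X$ \term{$\sigma$-strongly first countable} if $\lw(\so)=\aleph_0$. We write $(\star)$ for $(\star_{\aleph_0})$. All compact spaces are Hausdorff.

\subsection{A characterisation of $\sigma$-strong first countability}

Let $M$ be compact and metrizable. A family $\Jo\ni\varnothing$ of closed subsets of $M$ is a \term{$\sigma$-ideal of compact sets} if it contains every closed set which is covered by countably many of its members, see \cite{KLW}. We say that a continuous surjection $\varphi$ from a compact space $K$ onto $M$ \term{represents} $\Jo$ if, for every zero set $Z\subseteq K$,
\[
Z\text{ is nowhere dense}\iff\varphi(Z)\in\Jo.
\]
If such $M$, $\Jo$ and $\varphi$ exist, we call $K$ \term{metrically determined}.

A continuous surjection $\varphi\colon K\to M$ represents some $\Jo$ if and only if
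\begin{equation}\label{sat}
\varphi^{-1}(\varphi(Z))\text{ is nowhere dense for every nowhere dense zero set }Z\subseteq K.
\end{equation}
Indeed, $\varphi^{-1}(\varphi(Z))$ is a zero set with the same image as $Z$, which gives necessity. For sufficiency let $\Jo$ consist of the closed sets with nowhere dense preimage; it is a $\sigma$-ideal by Baire's Theorem.

\begin{prop}\label{unital}
Let $X$ be a norm dense sublattice of $C(K)$ which contains $\one$. Then $X$ satisfies $(\star)$ if and only if $K$ is metrically determined.
\end{prop}

\begin{proof}
Given disjoint closed sets $F,G\subseteq K$, there is $h\in X$ with $0\le h\le\one$ which equals $1$ on $F$ and $0$ on $G$. To see this, take $v\in X$ within distance $1$ of a continuous function equal to $2$ on $F$ and to $-1$ on $G$, and put $h=v^+\wedge\one$. It follows (compare \cite[Lemma 3.1]{BT}) that a nonempty $D\subseteq X_+$ has infimum $0$ in $X$ if and only if
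\begin{equation}\label{inf}
\textstyle\bigcap_{d\in D}\{d\ge\varepsilon\}\text{ has empty interior for every }\varepsilon>0.
\end{equation}
For if $g>0$ is a lower bound of $D$, this set contains $\{g>\varepsilon\}$, which is nonempty for small $\varepsilon$. And if the set contains a nonempty open $U$, then $\varepsilon h$ is a lower bound of $D$ for any $0<h\le\one$ in $X$ which vanishes off $U$.\medskip

Suppose that $C$ witnesses $(\star)$. Define $\varphi\colon K\to\R^C$ by $\varphi(t)=(c(t))_{c\in C}$, and let $M=\varphi(K)$. Let $Z=g^{-1}(0)$ be nowhere dense, where $g\in C(K)_+$. Choose $h_n\in X_+$ equal to $1$ on $Z$ and to $0$ on $\{g\ge\frac1n\}$. By \eqref{inf}, $f_n=h_1\wedge\dots\wedge h_n$ decreases to $0$. Let $D\subseteq C$ be given by $(\star)$ for this sequence. Every $d\in D$ is at least $1$ on $Z$. Being a coordinate of $\varphi$, it is at least $1$ on $\varphi^{-1}(\varphi(Z))$. This set is therefore nowhere dense by \eqref{inf}, which proves \eqref{sat}.\medskip

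Conversely, let $\varphi\colon K\to M$ satisfy \eqref{sat}. Fix a countable base $\Uo$ of $M$ which is closed under finite unions. For $U,V\in\Uo$ with $\overline U\subseteq V$ choose $h_{U,V}\in X_+$ equal to $1$ on $\varphi^{-1}(\overline U)$ and to $0$ off $\varphi^{-1}(V)$. Let $C$ consist of the functions
\[
c_{U,V,m}=\tfrac1m\one+m\,h_{U,V},\qquad m\in\N.
\]
Let $f_n\downarrow0$. For every $m$ the zero set $Z_m=\bigcap_n\{f_n\ge\frac1m\}$ is nowhere dense. Let $D$ consist of those $c_{U,V,m}$ for which $m\ge\|f_1\|$ and $\varphi(Z_m)\subseteq U$. For such a triple, compactness gives $n$ with $\{f_n\ge\frac1m\}\subseteq\varphi^{-1}(U)$, and then $f_n\le c_{U,V,m}$.

Given $\varepsilon>0$, take $m\ge\|f_1\|$ with $\frac1m<\varepsilon$. If $\varphi(t)\notin\varphi(Z_m)$, there are $U,V\in\Uo$ with $\varphi(Z_m)\subseteq U\subseteq\overline U\subseteq V$ and $\varphi(t)\notin V$, and then $c_{U,V,m}(t)=\frac1m<\varepsilon$. So $\bigcap_{d\in D}\{d\ge\varepsilon\}$ lies in the nowhere dense set $\varphi^{-1}(\varphi(Z_m))$. By \eqref{inf}, $\bigwedge D=0$.
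\end{proof}

For $u>0$ in $X$, let $K_u$ be the compact space given by the Krein--Kakutani--Yosida representation: $I_u$ is isomorphic to a norm dense sublattice of $C(K_u)$, with $u$ corresponding to $\one$ \cite[Section 45]{LZ}.

\begin{thm}\label{sigma}
For every nonzero Archimedean vector lattice $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is $\sigma$-strongly first countable.
\item $X$ satisfies $(\star)$.
\item $\cf(X)=\aleph_0$, and $K_u$ is metrically determined for every $u>0$.
\item $X_+$ has a cofinal sequence of vectors $v_k>0$ such that every $K_{v_k}$ is metrically determined.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Leftrightarrow$(ii) is Corollary \ref{first}(iii), and (iii)$\Rightarrow$(iv) is clear. In the rest of the proof we use that a positive subset of an ideal has infimum $0$ in the ideal exactly when it does so in $X$.

(ii)$\Rightarrow$(iii): Corollary \ref{first} gives $\cf(X)=\aleph_0$. Let $C$ witness $(\star)$ for $X$. If $x_n\downarrow0$ in $I_u$ and $x_1\le mu$, we may replace the set $D$ given by $(\star)$ with $\{d\wedge mu:d\in D\}$. So $\{c\wedge mu:c\in C,\ m\in\N\}$ witnesses $(\star)$ for $I_u$, and Proposition \ref{unital} applies.

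(iv)$\Rightarrow$(ii): By Proposition \ref{unital}, each $I_{v_k}$ has a witness $C_k$ for $(\star)$. Every sequence $x_n\downarrow0$ lies in some $I_{v_k}$, so $\bigcup_kC_k$ is a witness for $X$.
\end{proof}

In \cite[Theorem 4.13]{BBW} it is stated that (i) is equivalent to the variant of $(\star)$ in which $C$ is allowed to be a subset of $X^\delta_+$. That condition is necessary, but it is not sufficient.

\begin{ex}\label{ex:counter}
Let $T$ be an uncountable discrete space, and let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification of $\N$. Let $K=(T\times\overline\N)\cup\{p\}$ be the one-point compactification of $T\times\overline\N$, and $X=C(K)$. Each $f\in X$ is identically equal to $f(p)$ on all but countably many of the columns $\{t\}\times\overline\N$. The points of $T\times\N$ are isolated and form a dense set, so $X^\delta=\ell_\infty(T\times\N)$.

Let $c_m\in X^\delta$ equal $\frac1m$ on $T\times\{1,\dots,m\}$ and $m$ elsewhere. Suppose that $f_n\downarrow0$ in $X$. Then $f_n\to0$ pointwise on $T\times\N$. There is a column on which every $f_n$ equals $f_n(p)$, so also $f_n(p)\to0$. By Dini's Theorem, $f_n\to0$ uniformly on the compact set $(T\times\{1,\dots,m\})\cup\{p\}$. Hence each $c_m$ with $m\ge\|f_1\|$ dominates some $f_n$, and these $c_m$ have infimum $0$ in $X^\delta$. So the condition of \cite[Theorem 4.13]{BBW} holds with $C=\{c_m:m\in\N\}$.

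On the other hand, a continuous map $\varphi$ from $K$ onto a compact metrizable space is constant on some column $\{t\}\times\overline\N$. The zero set $Z=\{(t,\infty)\}$ is nowhere dense, but $\varphi^{-1}(\varphi(Z))$ contains the isolated point $(t,1)$. Thus \eqref{sat} fails, and $X$ is not $\sigma$-strongly first countable.\qed
\end{ex}

\begin{rem}
The gap in the proof of \cite[Theorem 4.13]{BBW} is in its last step. For a countable $D\subseteq X_+^\delta$ with infimum $0$, there need not be a sequence $y_k\downarrow0$ in $X$ whose terms dominate finite infima of members of $D$. The other results of \cite{BBW} use sufficiency only for $C\subseteq X_+$, and are not affected.\qed
\end{rem}

\subsection{Which $\sigma$-ideals occur}

Two classes of compact spaces for which $C(K)$ is $\sigma$-strongly first countable are given in \cite[Proposition 4.21 and Example 4.22]{BBW}: those with a countable $\pi$-base, and the almost P spaces, in which no nonempty zero set is nowhere dense. One might hope that every example is assembled from these two kinds. We show that the class is much larger. The construction iterates a variant of the Alexandroff duplicate.

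\begin{thm}\label{real}
Let $\Jo$ be a $\sigma$-ideal of compact sets in a compact metrizable space $M$. There are a compact space $K$ and a map $\varphi\colon K\to M$ representing $\Jo$ if and only if every member of $\Jo$ is nowhere dense in $M$.
\end{thm}

\begin{proof}
If $\varphi$ represents $\Jo$ and $F\in\Jo$, then the zero set $\varphi^{-1}(F)$ is nowhere dense, and hence so is $F$. We prove the converse. Call a continuous map $\psi$ from a compact space $L$ to $M$ \term{thick} if $\overline{\psi(U)}\notin\Jo$ for every nonempty open $U\subseteq L$. By assumption, the identity map of $M$ is thick.\medskip

\textbf{Claim.} If $L$ is compact, $\psi\colon L\to M$ is continuous and $\psi(L)\notin\Jo$, then the restriction of $\psi$ to some nonempty closed $S\subseteq L$ is thick.

Let $W$ be the union of all open $U\subseteq L$ with $\overline{\psi(U)}\in\Jo$. Every compact subset of $W$ has its image in $\Jo$, so $S=L\setminus W$ is nonempty. Suppose that $V\subseteq L$ is open, $V\cap S\ne\varnothing$, and $F=\overline{\psi(V\cap S)}\in\Jo$. Choose an open $V_0$ which meets $S$ and satisfies $\overline{V_0}\subseteq V$. The set $\overline{V_0}\setminus\psi^{-1}(F)$ is contained in $W$, and it is $\sigma$-compact because $M$ is metrizable. So $\psi(\overline{V_0})$ is covered by countably many members of $\Jo$, and belongs to $\Jo$. Hence $V_0\subseteq W$, a contradiction. This proves the claim.\medskip

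We construct an inverse system of compact spaces $K_\alpha$, $\alpha\le\omega_1$, with surjective bonding maps and with $K_0=M$, such that each bonding map $\varphi_\alpha\colon K_\alpha\to M$ is thick.

Given $K_\alpha$, let $\So$ be the set of nonempty closed subsets of $K_\alpha$ on which $\varphi_\alpha$ is thick. Give $\So$ the discrete topology, let $\So\cup\{\infty\}$ be its one-point compactification, and put
\[
K_{\alpha+1}=\bigl(K_\alpha\times\{\infty\}\bigr)\cup\bigcup_{S\in\So}\bigl(S\times\{S\}\bigr)\subseteq K_\alpha\times(\So\cup\{\infty\}).
\]
This is a closed subset of the product, and the first projection maps it onto $K_\alpha$. Each $S\times\{S\}$ is open in $K_{\alpha+1}$. The map $\varphi_{\alpha+1}$ is thick on each of the displayed pieces, and so it is thick. At a limit ordinal we take the inverse limit. Thickness is preserved, since the projections are surjective and the preimages of open sets from earlier stages form a base.

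Let $K=K_{\omega_1}$ and $\varphi=\varphi_{\omega_1}$, and denote the projections by $r_\alpha\colon K\to K_\alpha$. Let $Z\subseteq K$ be a zero set. If $Z$ has nonempty interior, then $\varphi(Z)\notin\Jo$ by thickness. Conversely, suppose that $\varphi(Z)\notin\Jo$. Write $Z=\bigcap_nG_n$ with $G_n$ open. By compactness there are $\alpha_n<\omega_1$ and open sets $U_n\subseteq K_{\alpha_n}$ with $Z\subseteq r_{\alpha_n}^{-1}(U_n)\subseteq G_n$. For $\alpha=\sup_n\alpha_n$ we get $Z=r_\alpha^{-1}(r_\alpha(Z))$. By the claim, $r_\alpha(Z)$ contains a nonempty closed set $S$ on which $\varphi_\alpha$ is thick. Then $r_{\alpha+1}^{-1}(S\times\{S\})$ is a nonempty open subset of $Z$.
\end{proof}

\begin{cor}
There is a compact space $K\ne\varnothing$ such that $C(K)$ is $\sigma$-strongly first countable, but every nonempty open $U\subseteq K$ contains a nonempty nowhere dense zero set and has no countable $\pi$-base.
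\end{cor}

\begin{proof}
Let $\varphi\colon K\to[0,1]$ represent the closed sets of Lebesgue measure zero. By Theorem \ref{sigma}, $C(K)$ is $\sigma$-strongly first countable. Choose a zero set $Z\subseteq U$ with nonempty interior, so that $\varphi(Z)$ has positive measure. For $s\in\varphi(Z)$, the zero set $Z\cap\varphi^{-1}(s)$ is nonempty and nowhere dense.

Now let $V_n\subseteq U$, $n\in\N$, be nonempty open sets. Choose an open $O\subseteq[0,1]$ which meets every $\varphi(V_n)$ and has smaller measure than $\varphi(Z)$. The zero set $Z\setminus\varphi^{-1}(O)$ has an image of positive measure, so its interior is nonempty. It contains no $V_n$, and so the $V_n$ do not form a $\pi$-base of $U$.
\end{proof}

\subsection{The case of $\uso$ convergence}

Strong first countability of $\uso$ is characterised in \cite[Theorem 4.40]{BBW} for almost $\sigma$-order complete lattices. In general, \cite[Proposition 4.39]{BBW} gives one necessary and one sufficient condition. We close the gap between them.

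\begin{thm}
The convergence $\uso$ is first countable if and only if there is a countable $E\subseteq X_+$ with $E^d=\{0\}$. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item $\uso$ is strongly first countable.
\item There is such a set $E$, and $K_u$ is metrically determined for every $u>0$.
\item There is such a set $E$ for which $K_e$ is metrically determined whenever $0<e\in E$.
\end{enumerate}
\end{thm}

\begin{proof}
If $E$ exists, then $\uso$ is first countable by Lemma \ref{test}. Conversely, the sets $\{u\}^d$ with $u\in X_+$ form a base of a $\uso$-null filter. Suppose that it contains a null filter $\Go$ with a countable base $\{H_k\}$, and choose $u_k\in X_+$ with $\{u_k\}^d\subseteq H_k$. A vector $y\ge0$ which is disjoint from every $u_k$ lies in every member of $\Go$. So $y\in N(y,d)$ for all $d$ in a set with infimum $0$, and $y=0$. Thus we may take $E=\{u_k:k\in\N\}$.

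(i)$\Rightarrow$(ii): The set $E$ exists by the first part. Let $\Ho$ be a countable local basis for $\uso$, and let $u>0$. Every $\so$-null filter on $I_u$ contains an interval $[-mu,mu]$, and on this interval $\so$ of $I_u$ agrees with $\uso$ of $X$. So the sets $H\cap[-mu,mu]$, with $H\in\Ho$ and $m\in\N$, form a local basis for $\so$ on $I_u$. Now apply Corollary \ref{first}(iii) and Proposition \ref{unital}.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): We may assume that $0\notin E$. For $e\in E$ let $C_e$ witness $(\star)$ for $I_e$. If $\Fo$ is $\uso$-null and $e\in E$, there is a sequence $x_n\downarrow0$ in $[0,e]$ with $N(e,x_n)\in\Fo$ for all $n$. By $(\star)$ there is $D_e\subseteq C_e$ with $\bigwedge D_e=0$ and $N(e,d)\in\Fo$ for all $d\in D_e$. By Lemma \ref{test}, the finite intersections of the sets $N(e,c)$, with $e\in E$ and $c\in C_e$, form a countable local basis.
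\end{proof}

\subsection{Uncountable cardinals}

For $\sigma$-order complete lattices, $\lw(\so)=\aleph_0$ if and only if $\lw(\oc)=\aleph_0$ \cite[Theorem 4.18]{BBW}. Neither implication extends to arbitrary cardinals. In particular, the formula of Theorem \ref{main} does not hold for $\so$ on such lattices, and for uncountable values of $\lw(\so)$ we have only the description in Corollary \ref{first}(iii).

\begin{ex}\label{ex:big}
On $\ell_\infty(\omega_1)$ we have $\lw(\oc)=\aleph_1<\lw(\so)$. The equality follows from Theorem \ref{main}. Let $C$ be a set of at most $\aleph_1$ positive vectors, and put $S_c=\{c<1\}$. By transfinite recursion choose pairwise disjoint, countably infinite sets $A_c\subseteq S_c$ for those $c\in C$ with $S_c$ uncountable. Let $g\colon\omega_1\to\N$ be unbounded on every $A_c$, and put $x_n=\chi_{\{g\ge n\}}$, so that $x_n\downarrow0$. If $c\in C$ dominates some $x_n$, then $g$ is bounded on $S_c$, and so $S_c$ is countable. Countably many such $c$ cannot have infimum $0$. Hence $(\star_{\aleph_1})$ fails.\qed
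\end{ex}

\begin{ex}\label{ex:small}
Let $\mathfrak c=2^{\aleph_0}$. Let $X$ consist of the bounded functions on $\{0,1\}^{\mathfrak c}$ which agree off a countable set with a Baire measurable function. This lattice is $\sigma$-order complete and has $2^{\mathfrak c}$ disjoint atoms, so $\lw(\oc)\ge2^{\mathfrak c}$. We show that the set $C$ of bounded positive Baire measurable functions, which has size $\mathfrak c$, witnesses $(\star_{\mathfrak c})$. It follows that $\lw(\so)<\lw(\oc)$.

Let $f_n\downarrow0$ in $X$; the convergence is then pointwise. There are $g_n\in C$ and a countable set of distinct points $s_k$ outside which $f_n=g_n$ for all $n$. The points at which $(g_n)$ fails to decrease to $0$ form a countable Baire set. This set is empty, since a Baire set depends on only countably many coordinates. Choose pairwise disjoint Baire sets $B_k\ni s_k$, using countably many coordinates which separate the $s_k$. Then $h_n=g_n+\sum_kf_n(s_k)\chi_{B_k}$ belongs to $C$, and $f_n\le h_n\downarrow0$.\qed
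\end{ex}

\section{Sequential completeness}\label{sec:seq}

A net $(x_\alpha)$ in a convergence vector space is \term{Cauchy} if the net of differences $(x_\alpha-x_\beta)$ converges to $0$. The space is \term{(sequentially) complete} if all Cauchy nets (sequences) converge. It is \term{weakly first countable} if, whenever $x_\alpha\to x$, there is an increasing sequence of indices $\alpha_n'$ such that $x_{\alpha_n}\to x$ for every choice of $\alpha_n\ge\alpha_n'$.

In first countable spaces sequential completeness implies completeness \cite[Proposition 3.6.5]{BB}, and \cite[Question 5.9]{BBW} asks whether weak first countability is enough. It is not, even for locally solid convergences. Our example is necessarily not first countable; that weak first countability does not imply first countability was already shown by O.~Cantor, as reported in \cite[Remark 2.8]{BBW}.

\begin{thm}
There is a Hausdorff locally solid convergence structure on an ideal of $c_0$ which is weakly first countable and sequentially complete, but not complete.
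\end{thm}

\begin{proof}
Let $\Io$ be the ideal of subsets of $\N$ of asymptotic density zero, and put $X=\{x\in c_0:\supp x\in\Io\}$. If $Q\subseteq X$ is norm compact, its solid hull $\Sol(Q)$ is contained in $X$ and is norm closed in $c_0$. Declare a filter $\Fo$ on $X$ to be $\eta$-null if it is norm null and there is a countable norm compact set $Q\subseteq X$ such that
\begin{equation}\label{eta}
\{x\in X:\chi_Ax\in\Sol(Q)\}\in\Fo\qquad\text{for every }A\in\Io.
\end{equation}
Every filter which contains an $\eta$-null filter is $\eta$-null. Let $\Fo$ and $\Fo'$ be $\eta$-null, with witnesses $Q$ and $Q'$, and let $\mathcal N_0$ be the neighbourhood filter of $0$ in $\R$. Then the filters $\Fo\cap\Fo'$, $\Fo+\Fo'$, $\lambda\Fo$, $\mathcal N_0\Fo$ and $\mathcal N_0x$ are $\eta$-null, with witnesses $Q\cup Q'$, $\{|z|+|z'|:z\in Q,\ z'\in Q'\}$, $\lambda Q$, $Q$ and $\{x\}$, respectively. So $\eta$ is a linear convergence structure \cite[Proposition 3.2.3]{BB}. It is locally solid because norm balls and the sets in \eqref{eta} are solid. It is Hausdorff because it is stronger than norm convergence.

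Every norm null sequence $(x_n)$ in $X$ is $\eta$-null, with witness $\{0\}\cup\{x_n:n\in\N\}$. If $(x_\alpha)$ is $\eta$-null, choose increasing $\alpha_n'$ with $\|x_\alpha\|<\frac1n$ for all $\alpha\ge\alpha_n'$. These indices show that $\eta$ is weakly first countable.\medskip

Let $f=(1,\frac12,\frac13,\dots)$, and consider the net $x_A=\chi_Af$ indexed by $A\in\Io$, with $\Io$ ordered by inclusion. It converges in the norm of $c_0$ to $f\notin X$, so it has no $\eta$-limit. However, $\chi_A(x_B-x_{B'})=0$ whenever $B,B'\supseteq A$. So the net is $\eta$-Cauchy, with witness $\{0\}$, and $\eta$ is not complete.\medskip

Finally, let $(y_k)$ be an $\eta$-Cauchy sequence with witness $Q$, and let $y$ be its norm limit in $c_0$. It suffices to show that $y\in X$, for then $(y_k-y)$ is a norm null sequence in $X$. Let $T_1,T_2,\ldots\in\Io$ enumerate the sets $\supp y_k\cup\supp z$ with $k\in\N$ and $z\in Q$. For every $A\in\Io$ there is $k$ such that $\chi_A(y_l-y_k)\in\Sol(Q)$ for all $l\ge k$. Since $\Sol(Q)$ is closed, $\chi_A(y-y_k)\in\Sol(Q)$. Hence $A\cap\supp y$ is contained in some $T_j$.

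If $\supp y\notin\Io$, we can choose $a_j\in\supp y\setminus T_j$ with $a_j\ge2^j$ for every $j$. The set $A=\{a_j:j\in\N\}$ has density zero, lies in $\supp y$, and is contained in no $T_j$. This contradiction shows that $y\in X$.
\end{proof}

\end{document}
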